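# Loop Groups, Twisted $K$-Theory, and the Alcove

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed, Hopkins and Teleman proved that Dirac families identify the positive energy representations of a loop group with the twisted equivariant $K$-theory of the underlying compact Lie group $G$. We give a short proof which treats all compact $G$, all twisted loop groups and all gradings at once. We regard weights as connections and filter $K$-theory by highest weights. A weight outside the alcove contributes nothing, because a dilation contracts its stratum. On the weights inside the alcove, the Dirac family is the Thom class for a finite group.

---

Highest weights label the representations of a compact connected Lie group, and the points of an alcove label its conjugacy classes. The equivariant $K$-theory of the group, acting on itself by conjugation, is built from conjugacy classes and representations of their centralizers, so it involves both labels. A positive definite twisting places them in one Euclidean space. We compute the $K$-theory by asking which walls separate a given weight from the alcove.

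Let $G$ be a compact Lie group, $P\to S^1$ a principal $G$-bundle, $L_PG$ its gauge group, and $G[P]\subset G$ the set of holonomies. For a positive definite admissible graded central extension $\tau$ of $L_PG$, Freed, Hopkins and Teleman [FHT2] use Dirac operators to define a map
$$\Phi\colon R^{\tau-\sigma}(L_PG)\longrightarrow K_G^{\tau+\bullet}(G[P]),\tag{0.1}$$
where $\sigma$ is the spin extension. Their main theorem, [FHT2, Theorem 3.43], says that $\Phi$ is an isomorphism. They prove it there for connected $G$ with torsion-free fundamental group, using a computation from [FHT1]. The only general proof we know is in [FHT3]. It computes the $K$-theory by reduction to a maximal torus and its normalizer, and then matches the answer with the classification of representations.

We replace the topological computation by a filtration and one explicit homotopy. The argument needs no comparison with the $K$-theory of the normalizer, no induction from conjugacy classes, no spectral sequence, and no finite dimensional Dirac family. It makes no case distinctions in $K$-theory: the components of $G$ and the torsion in $\pi_1G$ produce symmetries of the alcove, and each step respects them.

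The closest earlier arguments are those of Kitchloo–Morava [KM], Meinrenken [M1] and Douglas [D]. For simply connected $G$ they compute the twisted $K$-groups from a chain complex indexed by the faces of the alcove. Here we filter by weights instead of faces. The idea of filtering a $C^*$-algebra by extremal representations of compact subgroups comes from Higson's work on the Mackey analogy [H], extended to disconnected groups in [Sku]. Other approaches to (0.1) include matrix factorizations, for connected $G$ [FT], and an index-theoretic inverse, for simply connected $G$ [Lo].

In §1 we set up the alcove. In §2 we describe representations by their vacuum spaces, and in §3 we state the theorem and locate the kernel of the Dirac family. The ideas in these two sections are not new. Proposition 2.3 is a form of [FHT3, Theorem 4] (see also [TL]), and the commutator method in Proposition 3.4 is that of [FHT2]. We prove both. The new argument is in §4.

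From [FHT2] we take only the construction of $\Phi$, which is needed to state the theorem. The other inputs are classical: twisted conjugacy classes and positive energy representations in the simply connected and Heisenberg cases, the formal properties of operator $K$-theory, and the Thom isomorphism for finite groups. Each is stated where it is used.

**Contents**

1. Loop groups and the alcove
2. Positive energy representations
3. Dirac families
4. Proofs

## §1 Loop groups and the alcove

### §1.1. Basic definitions

Write $\mathcal G=L_PG$. Let $\mathcal G_1$ be its identity component, $\mathfrak l$ its Lie algebra, and $\mathcal A$ the space of connections. Let $\mathfrak z$ be the center of $\mathfrak g$. The action of $\mathcal G$ on $\mathcal A$ is proper, and holonomy identifies the quotient groupoid with $G[P]/\!/G$.

The automorphisms of $P$ over a finite cover of the rotation group form a group $\widehat{\mathcal G}$. A connection $A$ is a lift $d_A$ of the infinitesimal rotation, and $d_A$ acts on $\mathfrak l$ by covariant differentiation. We make $\mathcal A$ affine over $\mathfrak l$ by $d_{A+\beta}=d_A-\beta$.

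An *admissible graded central extension* $\upsilon$ consists of:

- a central extension $\widehat{\mathcal G}^\upsilon$ of $\widehat{\mathcal G}$ by the circle $\mathbb T$, whose generator we call $K$;
- an invariant symmetric form on its Lie algebra, with $\langle K,d\rangle=-1$ for every lift $d$ of the infinitesimal rotation;
- a homomorphism $\mathcal G\to\mathbb Z/2$.

The form descends to $\mathfrak l$. Each $d_A$ has a unique null lift $d_A^\upsilon$, and each $\beta\in\mathfrak l$ has a unique lift $\beta_A$ orthogonal to $d^\upsilon_A$. These conditions give
$$\beta_{A+\xi}=\beta_A-\langle\beta,\xi\rangle K,\qquad d^\upsilon_{A+\xi}=d^\upsilon_A-\xi_A+\tfrac12\langle\xi,\xi\rangle K.\tag{1.1}$$

We fix an extension $\tau$ whose form is positive definite on $\mathfrak l$. From now on, inner products and distances refer to $\tau$. Representations are unitary and graded, with $K$ acting as $i$. Commutators, tensor products and equivariance follow the sign rule.

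### §1.2. The alcove

Let $Z_A$ be the identity component of the stabilizer of $A$. Choose a connection $A_0$ and a maximal torus $T\subset Z_{A_0}$, and put $X=A_0+\mathfrak t$.

The operators $d_A$, for $A\in X$, commute. Their joint eigenspaces $\mathfrak l_\alpha\subset\mathfrak l_{\mathbb C}$ are finite dimensional, and $d_A=i\alpha(A)$ on $\mathfrak l_\alpha$ for a real affine function $\alpha$ on $X$. We have $\mathfrak l_0=\mathfrak t_{\mathbb C}$. The nonzero $\alpha$, some of which are constant, are the *roots*. Multiplication by $e^{is}$ shows that there are finitely many modulo $\mathbb Z$. A root space is orthogonal to $\mathfrak t$ for every invariant form, so its lift to an extension is the same for all $A\in X$.

For $A\in X$ the complexified Lie algebra of $Z_A$ is $\bigoplus_{\alpha(A)=0}\mathfrak l_\alpha$. Thus $T$ is a maximal torus of $Z_A$. The Weyl group of $Z_A$ acts on $X$ by isometries fixing $A$.

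Fix an *alcove* $\mathfrak a$, that is, a component of the subset of $X$ where no root vanishes. A root is *positive* if it is positive on $\mathfrak a$, and *simple* if it also vanishes on a facet. Near $A\in\bar{\mathfrak a}$ the alcove is a Weyl chamber of $Z_A$, so the simple roots vanishing at $A$ form a simple system for $Z_A$.

Any point $A\in\mathfrak a$ determines $T=Z_A$, hence also $X$ and $\mathfrak a$. Let $N\subset\mathcal G$ be the stabilizer of $\mathfrak a$. It normalizes $T$ and permutes the positive roots. Put $\Gamma=N/T$.

**Lemma 1.2.**

1. *Each $\mathcal G_1$-orbit in $\mathcal A$ meets $\bar{\mathfrak a}$ exactly once, and the stabilizer of $A$ in $\mathcal G_1$ is $Z_A$.*
2. *$\mathcal G=N\mathcal G_1$ and $N\cap\mathcal G_1=T$. If $A$ and $gA$ both lie in $\bar{\mathfrak a}$, then $g\in NZ_A$.*
3. *The discrete group $\Gamma$ acts properly and isometrically on $X$, and cocompactly on $\bar{\mathfrak a}$.*

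*Proof.* Let $G'$ be the simply connected group with Lie algebra $[\mathfrak g,\mathfrak g]$. The universal cover of $\mathcal G_1$ is $L_P\mathfrak z\times L_PG'$, and $\mathcal A$ splits accordingly. For the first factor, (1) is the Hodge decomposition. For the second, holonomy turns it into two classical facts about conjugation in $G'$ twisted by an automorphism. The classes are parametrized by a compact alcove [M2, §2.2], and the stabilizers are connected [Bo, §3]. The choice of alcove is immaterial, since an alcove is determined by any of its points.

If $g$ moves a point of $\mathfrak a$ into $\bar{\mathfrak a}$, the image has abelian $Z_A$. It therefore lies in $\mathfrak a$, and $g\in N$. With (1) this gives $\mathcal G=N\mathcal G_1$. An element of $N\cap\mathcal G_1$ fixes $\mathfrak a$ pointwise, so lies in $T$. If $g=ng_1$ and $A,gA\in\bar{\mathfrak a}$, then $g_1A\in\bar{\mathfrak a}$, so $g_1\in Z_A$.

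Finally, $\Gamma\cong\pi_0\mathcal G$ inherits properness from $\mathcal G$. The set $\bar{\mathfrak a}$ is the product of a compact polytope and $\mathfrak t\cap L_P\mathfrak z$. Geodesic loops translate the second factor by a full lattice. ∎

### §1.3. Weights as connections

An *$\upsilon$-weight* is a character of the torus $T^\upsilon$ which is the identity on $\mathbb T$. We identify it with its derivative. For a simple root $\alpha$, the spaces $\mathfrak l_{\pm\alpha}$ generate an $\mathfrak{sl}_2$, which lifts uniquely to each extension. Let $h_\alpha$ be its coroot, acting by $2$ on $\mathfrak l_\alpha$. The integers $\lambda(h_\alpha)$ add under tensor products. We call $\lambda$ *antidominant* if they are all $\le0$.

By (1.1) and positivity, a $\tau$-weight $\mu$ annihilates $\{\xi_A:\xi\in\mathfrak t\}$ for exactly one $A\in X$. *We identify $\mu$ with this connection.* As a functional, $\mu=-i\langle d_\mu^\tau,\cdot\rangle$, and
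$$\mu(\xi_A)=i\langle\mu-A,\xi\rangle,\qquad A\in X,\ \xi\in\mathfrak t.\tag{1.3}$$
The $\tau$-weights form a translated lattice $\Lambda\subset X$. It is invariant under $N$ and under the Weyl groups of the $Z_A$.

**Lemma 1.4.** *The root space $\mathfrak l_\alpha$ shifts $\tau$-weights by $-\nabla\alpha$. If $\alpha$ is simple, then $\mu(h_\alpha)=-c_\alpha\,\alpha(\mu)$ with $c_\alpha>0$.*

*Proof.* The operator $\operatorname{ad}\xi=d_A-d_{A+\xi}$ acts on $\mathfrak l_\alpha$ as $-i\langle\nabla\alpha,\xi\rangle$. Comparison with (1.3) gives the first claim. Next write $h_\alpha=-[e,\bar e]$, with $e$ in the lift of $\mathfrak l_\alpha$. Invariance of the form gives
$$\mu(h_\alpha)=i\langle[d^\tau_\mu,e],\bar e\rangle=-\alpha(\mu)\langle e,\bar e\rangle.\qquad∎$$

## §2 Positive energy representations

### §2.1. The identity component

A representation $V$ of $\mathcal G^\upsilon$ has *positive energy* if it extends to $\widehat{\mathcal G}^\upsilon$ so that each $d_A^\upsilon$ acts as $iE_A$, where $E_A$ has discrete spectrum bounded below. As usual, vectors of finite energy are understood to be smooth. For $\mathcal G_1^\upsilon$ we use the same definition, with rotations acting through $\mathbb R$.

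The *vacuum space* $\Omega(V)$ is the closed span of the smooth vectors killed by all negative root spaces. We quote the classical classification.

**Theorem 2.1.** *Suppose the form of $\upsilon$ is positive definite on $L_P\mathfrak z$. For every antidominant $\upsilon$-weight $\lambda$ there is an irreducible positive energy representation $V_\lambda$ of $\mathcal G_1^\upsilon$ whose vacuum space is a line of weight $\lambda$. The positive root spaces generate all finite energy vectors from this line. Every positive energy representation of $\mathcal G_1^\upsilon$ is a Hilbert sum of the $V_\lambda$.*

The references treat the factors of the cover $L_P\mathfrak z\times L_PG'$. The extension of $L_P\mathfrak z$ is the product of a vector group and a Heisenberg group; see [PS, §9.5]. The other factors are twisted loop groups of simple, simply connected groups; see [PS, §9.3] and [JN, §8], which builds on [Ka] and [GW]. The factors commute in the extension because all but the first are perfect, so $V_\lambda$ is a tensor product. The kernel of the covering is central. It lies in $\exp\mathfrak t$, since stabilizers in the cover are connected. Hence $V_\lambda$ descends exactly when $\lambda$ does.

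### §2.2. The spin representation

Let $r\in\{0,1\}$ be the parity of $\dim T$, and let $\mathrm{Cl}_q$ be the complex Clifford algebra on $q$ generators. The spin module $S$ carries Clifford multiplications with
$$[\gamma(\beta),\gamma(\beta')]=-2\langle\beta,\beta'\rangle,$$
and a commuting action of $\mathrm{Cl}_r$. It is the completion of $S_0\otimes\bigwedge\bigl(\bigoplus_{\alpha>0}\mathfrak l_\alpha\bigr)$. Here $S_0$ is the common kernel of the $\gamma(\mathfrak l_\alpha)$ with $\alpha<0$, and $\operatorname{End}S_0=\operatorname{Cliff}(\mathfrak t)\otimes\mathrm{Cl}_r$.

The unitaries which implement the adjoint action on $S$ define the admissible graded extension $\sigma$. Its form vanishes on $L_P\mathfrak z$, so Theorem 2.1 applies to $\tau-\sigma$. For $A\in\mathfrak a$, the subspace of lowest $E_A$-energy in $S$ is $S_0$.

**Lemma 2.2.** *$T^\sigma$ acts on $S_0$ by a single $N$-invariant weight $-\rho$. The map $\lambda\mapsto\lambda-\rho$ is a bijection from the antidominant $(\tau-\sigma)$-weights to $\Lambda\cap\mathfrak a$.*

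*Proof.* The group $N^\sigma$ preserves $S_0$. Its subgroup $T^\sigma$ commutes with $\operatorname{End}S_0$, so acts by scalars.

Let $A$ be a generic point of the facet where the simple root $\alpha$ vanishes. The spinors killed by all $\gamma(\beta)$ with $\beta$ of negative $d_A$-energy form the space $S_0\oplus\gamma(\mathfrak l_\alpha)S_0$. This space is therefore invariant under $Z_A^\sigma$. On it $h_\alpha$ has exactly two eigenvalues, differing by $2$, so they are $-1$ and $1$. Thus $\rho(h_\alpha)=1$.

For $\mu=\lambda-\rho$, integrality and Lemma 1.4 now give
$$\lambda(h_\alpha)\le0\iff\mu(h_\alpha)<0\iff\alpha(\mu)>0.\qquad∎$$

### §2.3. The full loop group

By Lemma 1.2(3), $N$ has finitely many orbits in $\Lambda\cap\mathfrak a$. Choose representatives $\mu_1,\dots,\mu_m$, where $m=0$ is allowed. Let $N_k$ be the stabilizer of $\mu_k$. The group $\Gamma_k=N_k/T$ is finite.

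Let $\mathcal U_k$ be the category of finite dimensional representations of $N_k^{\tau-\sigma}$ on which $T^{\tau-\sigma}$ acts by $\mu_k+\rho$. Write $\Omega_k(V)$ for the $(\mu_k+\rho)$-weight space of $\Omega(V)$.

**Proposition 2.3.** *The functor $V\mapsto(\Omega_k(V))_{k\le m}$ is an equivalence from the finitely reducible positive energy representations of $\mathcal G^{\tau-\sigma}$ to $\mathcal U_1\times\dots\times\mathcal U_m$. It is bijective on both even and odd intertwiners.*

*Proof.* We omit the superscript $\tau-\sigma$. Theorem 2.1 gives $V=\bigoplus V_\lambda\otimes\Omega(V)_\lambda$. So a bounded $T$-map of vacuum spaces extends uniquely to a $\mathcal G_1$-map. By uniqueness, the extension commutes with $N$ if the original map does, and it then commutes with $\mathcal G=N\mathcal G_1$. By Lemma 2.2,
$$\Omega(V)=\bigoplus_k\operatorname{Ind}_{N_k}^N\Omega_k(V).$$
Hence the functor is bijective on intertwiners. Since $N_k$ is compact, $V$ is finitely reducible exactly when all $\Omega_k(V)$ are finite dimensional.

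Conversely, let $U\in\mathcal U_k$ be irreducible. Put $\Omega=\operatorname{Ind}_{N_k}^NU$ and $V=\bigoplus V_\lambda\otimes\Omega_\lambda$. Conjugation by $n\in N$ turns $V_\lambda$ into $V_{n\lambda}$. So the action of $n$ on $\Omega$ extends uniquely to a unitary of $V$ which conjugates each $g\in\mathcal G_1$ to $ngn^{-1}$. By uniqueness these unitaries represent $N$, and they agree with the action of $\mathcal G_1$ on $N\cap\mathcal G_1=T$. We obtain an irreducible representation of $\mathcal G$.

It remains to supply the energy. On $V_\lambda$ the operators $E_A$ are determined up to a common constant. Fix it by requiring that $E_\mu$ vanish on $\Omega_\lambda\otimes S_0\subset V\otimes S$, where $\mu=\lambda-\rho$. This rule is $N$-invariant, so $nE_An^{-1}=E_{nA}$, and $V$ is a representation of $\mathcal G\rtimes\mathbb R$.

By (1.1), $E_A=\frac12|A-\mu|^2$ on $\Omega_\lambda\otimes S_0$ for $A\in X$. For fixed $A\in\bar{\mathfrak a}$, the lowest energy of $V_\lambda$ therefore tends to infinity with $\mu$. Thus $E_A$ has discrete spectrum bounded below. The same then holds for all connections, by conjugation.

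The kernel of $\mathcal G\rtimes\mathbb R\to\widehat{\mathcal G}$ is central and infinite cyclic. If $z$ generates it, then $z^2$ is even and acts by a scalar. Subtracting a multiple of a logarithm of $z$ from the energy makes $z$ act trivially, and preserves the spectral condition. (For even $z$ this is a shift by a constant.) ∎

## §3 Dirac families

### §3.1. The Dirac family; main theorem

We recall the construction in [FHT2, §3]. Let $V$ be a finitely reducible positive energy representation of $\mathcal G^{\tau-\sigma}$, and put $W=V\otimes S$. Denote the actions of $\beta_A$ on $V$, $S$ and $W$ by $\pi_A^V(\beta)$, $\pi_A^S(\beta)$ and $\pi_A(\beta)$. Let $e_p$ be a basis of eigenvectors of $d_A$, and $e^p$ the dual basis. On finite energy vectors,
$$D_A=i\sum_p\pi_A^V(e_p)\otimes\gamma(e^p)+1\otimes q_A.\tag{3.1}$$
The cubic term $q_A$ is odd, preserves energy, commutes with $\mathrm{Cl}_r$, and satisfies $[q_A,\gamma(\beta)]=-2i\pi_A^S(\beta)$. These properties determine it, since $S$ is irreducible. The resulting family is skew-adjoint and satisfies
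$$[D_A,\gamma(\beta)]=-2i\pi_A(\beta),\qquad D_{A+\beta}=D_A+\gamma(\beta),\qquad g\cdot D_A=D_{gA}.\tag{3.2}$$
The first relation is read off from (3.1). The other two follow from (1.1) and the uniqueness of $q_A$. The class $\Phi(V)$ is represented by the equivariant Fredholm family $D_A(1-D_A^2)^{-1/2}$.

For $q=0,1$, let $R^{\tau-\sigma+q}(\mathcal G)$ be the Grothendieck group of such $V$ with a commuting action of $\mathrm{Cl}_q$, modulo those for which the action extends to $\mathrm{Cl}_{q+1}$. Define $R^q(\mathcal U_k)$ in the same way. The latter groups are free of finite rank, by complete reducibility.

**Theorem 3.3** (Freed–Hopkins–Teleman). *Let $G$ be any compact Lie group, $P\to S^1$ any principal $G$-bundle, and $\tau$ a positive definite admissible graded central extension of $L_PG$. Then*
$$\Phi\colon R^{\tau-\sigma+q}(L_PG)\longrightarrow K_G^{\tau+q+r}(G[P]),\qquad q\in\mathbb Z/2,$$
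*is an isomorphism of free abelian groups.*

In [FHT2] the shift is written as $\dim G$. This agrees with $r$ modulo $2$ unless the holonomy reverses the orientation of $\mathfrak g$. In that case the family has degree $r$, as in [FHT3, Theorem 3].

### §3.2. The kernel of $D_A$

Put $W^0=\Omega(V)\otimes S_0$. By Lemma 2.2 its weights lie in $\mathfrak a$.

**Proposition 3.4.** *For $A\in\bar{\mathfrak a}$, the operator $D_A$ acts on the weight space $W^0_\mu$ as $\gamma(A-\mu)$. There is a $\delta>0$, independent of $A\in\bar{\mathfrak a}$, such that $-D_A^2\ge\delta^2$ on $(W^0)^\perp$.*

*Proof.* Take $A=\mu$, and choose the $e_p$ in the spaces $\mathfrak l_\alpha$. A term of (3.1) with $\alpha<0$ kills $\Omega(V)$, and a term with $\alpha>0$ kills $S_0$. The remaining terms act on $W^0_\mu$ as $1\otimes x$, for an odd $x\in\operatorname{End}S_0$. This $x$ commutes with $\mathrm{Cl}_r$, and by (3.2) and (1.3) it commutes with $\gamma(\mathfrak t)$. So $x=0$. The second relation in (3.2) now gives the first assertion.

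Differentiating the equivariance in (3.2) gives $[D_A,\pi_A(\beta)]=-\gamma(d_A\beta)$. Together with the first relation, this shows that
$$[-D_A^2,y]=2\alpha(A)\,y\qquad\text{for } y=\gamma(\beta)\text{ or }\pi_A(\beta),\quad\beta\in\mathfrak l_\alpha.$$
By Theorem 2.1 and the description of $S$, monomials $y_1\cdots y_s$ with positive roots $\alpha_1,\dots,\alpha_s$ generate the finite energy vectors of $W$ from the spaces $W^0_\mu$. The adjoints of the $y_j$ kill $W^0$, so the monomials with $s\ge1$ generate $(W^0)^\perp$. On $y_1\cdots y_sW^0_\mu$ we have
$$-D_A^2=|A-\mu|^2+2\sum_j\alpha_j(A).\tag{3.5}$$

All terms are nonnegative on $\bar{\mathfrak a}$. By $N$-invariance we may take $\mu$ to be one of $\mu_1,\dots,\mu_m$. On a small ball about $\mu$ the positive roots are uniformly bounded away from zero. Outside that ball, $|A-\mu|^2$ is. ∎

## §4 Proofs

We use the $K$-theory $K_q(B)=KK(\mathrm{Cl}_q,B)$ of separable nuclear graded $C^*$-algebras. It is homotopy invariant, has long exact sequences for ideals, and commutes with closures of increasing unions. It is also Morita invariant. In particular, the inclusion of a *full* hereditary subalgebra, meaning one contained in no proper closed ideal, induces an isomorphism. See [Bl], [Sk], [vD].

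### §4.1. $K$-theory over the alcove

There is a nonzero representation $\mathcal H'$ of $\mathcal G^\tau$. Indeed, a point $\mu\in\Lambda$ nearest to a given point of $\mathfrak a$ lies in $\bar{\mathfrak a}$, since $\Lambda$ is invariant under reflection in the walls. It is antidominant by Lemma 1.4, and we may induce $V_\mu$ from $\mathcal G_1^\tau$. Enlarge $\mathcal H'$ to contain $V\otimes S$ for each of the finitely many irreducible $V$ of Proposition 2.3, and set
$$\mathcal H=\mathcal H'\otimes L^2(G)\otimes\ell^2\otimes\mathbb C^{1|1}.$$
Here $\mathcal G$ acts on $L^2(G)$ by evaluation at a basepoint. Evaluation is injective on stabilizers, so $\mathcal H$ is *universal*: if $H$ is a closed subgroup of a stabilizer, every irreducible representation of $H^\tau$ occurs in $\mathcal H$ infinitely often.

Let $B$ be the graded algebra of norm continuous equivariant maps from $\mathcal A$ to the compact operators $\mathcal K(\mathcal H)$. Twisted $K$-classes are represented by strongly continuous equivariant families $F$ of odd skew-adjoint operators on $\mathcal H$ with $F^2+1\in B$ [FHT1, Appendix A]. These are Kasparov cycles for $B$, and
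$$K_G^{\tau+\bullet}(G[P])=K_\bullet(B).$$
See [TXL, §3] and [Tu, §2] for this standard description.

**Lemma 4.1.** *Restriction identifies $B$ with the algebra of continuous $N$-equivariant maps $b\colon\bar{\mathfrak a}\to\mathcal K(\mathcal H)$ such that $b(A)$ commutes with $Z_A^\tau$ for all $A$.*

*Proof.* By Lemma 1.2, the rule $gA\mapsto g\cdot b(A)$ is well defined on all of $\mathcal A$. Any convergent sequence of connections can be written $g_jA_j$, with the $A_j$ in a compact subset of $\bar{\mathfrak a}$. By properness, $g_j$ and $A_j$ converge along a subsequence. So the extension is continuous. ∎

Let $A\in\bar{\mathfrak a}$, and let $x$ be a compact operator commuting with $Z_A^\tau$. Let $f\in C_c(\bar{\mathfrak a})$ be supported so close to $A$ that $Z_{A'}\subset Z_A$ for all $A'$ in its support. Then the locally finite sum
$$b_{f,x}=\sum_{n\in\Gamma}n\cdot(fx)\tag{4.2}$$
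lies in $B$. By cocompactness and a partition of unity, these elements span a dense subspace.

### §4.2. The filtration by highest weights

By Lemma 1.4, a weight $\mu\in\Lambda$ is dominant for $Z_A^\tau$ exactly when $\alpha(\mu)\le0$ for all simple roots $\alpha$ vanishing at $A$. So $\mu$ is the highest weight of an irreducible representation $M(A,\mu)$ of $Z_A^\tau$ exactly when $A$ lies in
$$Y_\mu=\{A\in\bar{\mathfrak a}:\ \alpha(A)>0\text{ for every simple }\alpha\text{ with }\alpha(\mu)>0\}.\tag{4.3}$$
This is the closed alcove with some facets removed. All of them are removed if and only if $\mu\in\mathfrak a$.

**Lemma 4.4.** *The list $\mu_1,\dots,\mu_m$ extends to a list $\mu_1,\mu_2,\dots$ of representatives of all $N$-orbits in $\Lambda$, such that every weight $\nu\ne\mu$ of any $M(A,\mu)$ lies in an earlier orbit than $\mu$.*

*Proof.* Fix $a_0\in\mathfrak a$, and list the remaining orbits in order of distance from $Na_0$. Only finitely many lie within any given distance.

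If $\mu\in\mathfrak a$, then $A\in Y_\mu=\mathfrak a$, so $Z_A=T$ and there is no such $\nu$. In general $\nu$ lies in the convex hull of the Weyl orbit of $\mu$, so $|\nu-A|\le|\mu-A|$. By Lemma 1.4, $\nu-\mu=\sum\nabla\alpha_j$ is a nonempty sum over simple roots vanishing at $A$. Hence for every $a\in\mathfrak a$,
$$|\nu-a|^2-|\mu-a|^2=|\nu-A|^2-|\mu-A|^2-2\sum\alpha_j(a)<0.$$
Take for $a$ a point of $Na_0$ nearest to $\mu$. ∎

We extend the notation $N_k,\Gamma_k$ to all $k$. Elements of $B$ preserve the weight spaces $\mathcal H_\nu$. Let $J_k\subset B$ be the ideal of those which annihilate $\mathcal H_\nu$ for all $\nu$ outside the first $k$ orbits. Then
$$0=J_0\subset J_1\subset J_2\subset\cdots.$$
If $x$ is supported on the isotypic component of type $M(A,\mu)$ with $\mu\in N\mu_k$, then $b_{f,x}\in J_k$ by Lemma 4.4. Therefore $\bigcup J_k$ is dense in $B$. Put
$$Q_k=C_0\bigl(Y_{\mu_k},\mathcal K(\mathcal H_{\mu_k})\bigr)^{\Gamma_k}.$$

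**Proposition 4.5.** *Restriction to $\mathcal H_{\mu_k}$ maps $J_k/J_{k-1}$ isomorphically onto a full hereditary subalgebra of $Q_k$. The first $m$ restrictions give an isomorphism $J_m\cong Q_1\oplus\dots\oplus Q_m$.*

*Proof.* Write $\mu=\mu_k$. Let $\mathcal H_\mu^A\subset\mathcal H_\mu$ be the space of highest weight vectors for $Z_A^\tau$. It is zero unless $A\in Y_\mu$. Let $Q'\subset Q_k$ be the hereditary subalgebra of those $c$ with $c(A)\in\mathcal K(\mathcal H_\mu^A)$ for all $A$.

*Restriction maps $J_k$ into $Q'$.* Let $b\in J_k$. The operator $b(A)$ commutes with $Z_A^\tau$, so it kills every isotypic component whose highest weight is in a later orbit than $\mu$. By Lemma 4.4, the sum of these components contains the orthogonal complement of $\mathcal H_\mu^A$ in $\mathcal H_\mu$. So $b(A)|_{\mathcal H_\mu}\in\mathcal K(\mathcal H^A_\mu)$, and this vanishes for $A\notin Y_\mu$.

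The restriction also tends to zero as $|A-\mu|\to\infty$. To see this, write $A=nA'$ with $A'$ in a fixed compact set. The norm in question is that of $b(A')$ on $\mathcal H_{n^{-1}\mu}$. The $b(A')$ lie in a compact set of compact operators, and $n^{-1}\mu\to\infty$. By equivariance, the kernel of restriction is $J_{k-1}$.

*The image is $Q'$.* An operator $x\in\mathcal K(\mathcal H_\mu^A)$ extends to $\tilde x=1\otimes x$ on the isotypic component $M(A,\mu)\otimes\mathcal H_\mu^A$. By Lemma 4.4, $\mu$ is the only weight of $M(A,\mu)$ in $N\mu$. Hence $b_{f,\tilde x}\in J_k$ restricts to $\sum_{n\in\Gamma_k}n\cdot(fx)$. By a partition of unity these sums span a dense subspace of $Q'$, and a $*$-homomorphism has closed image.

*$Q'$ is full.* Let $H\subset N_k$ be the stabilizer of $A\in Y_\mu$. The fibers of $Q'$ and $Q_k$ at $A$ are $\mathcal K(\mathcal H_\mu^A)^H$ and $\mathcal K(\mathcal H_\mu)^H$. By a partition of unity, it suffices to show that the first generates the second as an ideal.

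Let $R$ be the regular representation of $HZ_A/Z_A=H/T$. Universality gives $\mathcal H\cong\mathcal H\otimes R$ as representations of $(HZ_A)^\tau$. So both $\mathcal H_\mu$ and $\mathcal H_\mu^A$ are unchanged by tensoring with $R$. As representations of $H^\tau$, both are therefore induced from infinitely many even and odd copies of the character $\mu$ of $T^\tau$. Choose an even equivariant isometry $u$ of $\mathcal H_\mu$ onto $\mathcal H_\mu^A$. It is a multiplier of $\mathcal K(\mathcal H_\mu)^H$, and every $x$ in that algebra equals $u^*(uxu^*)u$. This proves fullness.

For $k\le m$ we have $Q'=Q_k$. An element of $J_m$ vanishes on $\partial\mathfrak a$, because no highest weight there lies in $\mathfrak a$. So its components along the $m$ orbits of weights belong separately to $B$. This splits the filtration of $J_m$. ∎

### §4.3. Weights outside the alcove

**Lemma 4.6.** *For $k>m$ the algebra $Q_k$ is contractible.*

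*Proof.* Write $\mu=\mu_k$. Choose $a\in\mathfrak a$ fixed by the finite group $\Gamma_k$, and put $p=\mu+\varepsilon(\mu-a)$ for small $\varepsilon>0$. A simple root has $\alpha(p)>0$ if $\alpha(\mu)>0$, and $\alpha(p)<0$ otherwise. Thus $Y_\mu=C\cap O$, where
$$C=\bigcap_{\alpha(p)<0}\{\alpha\ge0\},\qquad O=\bigcap_{\alpha(p)>0}\{\alpha>0\},$$
and $\alpha$ runs over the simple roots. The algebra $Q_k$ consists of the equivariant functions in $C_0(C,\mathcal K(\mathcal H_\mu))$ which vanish outside $O$.

For $t\ge1$ consider the equivariant dilation $\phi_t(A)=p+t(A-p)$. Since
$$\alpha(\phi_tA)=t\,\alpha(A)-(t-1)\,\alpha(p),$$
it maps $C$ into $C$, and the complement of $O$ into itself. So $c\mapsto c\circ\phi_t$ is a path of graded endomorphisms of $Q_k$ starting at the identity.

As $\mu\notin\mathfrak a$, some simple root is negative at $p$, and $p$ has positive distance from $C$. Hence $\phi_t(C)$ leaves every compact set, and $\|c\circ\phi_t\|\to0$ as $t\to\infty$. ∎

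**Corollary 4.7.** *The inclusion $J_m\subset B$ induces an isomorphism*
$$\bigoplus_{k\le m}K_\bullet(Q_k)\cong K_G^{\tau+\bullet}(G[P]).$$

*Proof.* For $k>m$ we have $K_\bullet(J_k/J_{k-1})=0$, by Proposition 4.5 and Lemma 4.6. So $J_{k-1}\subset J_k$ induces an isomorphism. Pass to the limit. ∎

### §4.4. The proof of the main theorem

Let $k\le m$. The extensions of $T$ act by scalars on $U\in\mathcal U_k$, on $S_0$ and on $\mathcal H_{\mu_k}$. So these are projective representations of the finite group $\Gamma_k$, and the last is universal for its twisting. Thus $K_\bullet(Q_k)$ is the compactly supported twisted $\Gamma_k$-equivariant $K$-theory of $\mathfrak a$. With $\mu_k$ as origin, $\mathfrak a$ is an invariant convex neighborhood of zero in the orthogonal representation $\mathfrak t$, whose spin module is $S_0$.

The groups $R^q(\mathcal U_k)$ are the corresponding twisted $K$-groups of a point, in their description by Clifford modules [ABS]. The equivariant Thom isomorphism [Kas, §5] therefore says that
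$$R^q(\mathcal U_k)\longrightarrow K_{q+r}(Q_k),\qquad U\longmapsto\bigl[\,U\otimes S_0,\ \gamma(A-\mu_k)\,\bigr],\tag{4.8}$$
is an isomorphism.

*Proof of Theorem 3.3.* Proposition 2.3, the map (4.8) and Corollary 4.7 give isomorphisms
$$R^{\tau-\sigma+q}(\mathcal G)\cong\bigoplus_{k\le m}R^q(\mathcal U_k)\cong\bigoplus_{k\le m}K_{q+r}(Q_k)\cong K_G^{\tau+q+r}(G[P]).$$
We check that their composite is $\Phi$.

Take $\delta$ as in Proposition 3.4, and smaller than the distance from each of $\mu_1,\dots,\mu_m$ to $\partial\mathfrak a$. Choose an odd continuous function $\psi\colon i\mathbb R\to i\mathbb R$ with $\psi(ix)=i$ for $x\ge\delta$. The family $F_A=\psi(D_A)$ differs from $D_A(1-D_A^2)^{-1/2}$ by a $C_0$-function of $D_A$, which is compact and norm continuous in $A$. So $F$ also represents $\Phi(V)$.

By Proposition 3.4, over $\bar{\mathfrak a}$ the operator $F^2+1$ is supported on $W^0$, whose weights lie in $\mathfrak a$. Hence $F^2+1\in J_m$. So $F$ defines a class in $K_{q+r}(J_m)$ which maps to $\Phi(V)$.

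The $k$th component of this class is the restriction of $F$ to $W_{\mu_k}$ over $\mathfrak a$. On the complement of $W^0_{\mu_k}$ we have $F^2=-1$, which contributes zero. On $W^0_{\mu_k}=\Omega_k(V)\otimes S_0$ we have $F_A=\psi(\gamma(A-\mu_k))$, which is the image of $\Omega_k(V)$ under (4.8). ∎

### §4.5. Examples

**Example 4.9** ($G=\mathrm{SU}_2$). Here $\mathfrak a=(0,1)$ and $\Gamma$ is trivial. If $\tau$ has level $\ell+2$, then $\Lambda=\frac1{\ell+2}\mathbb Z$. The stratum $Y_\mu$ is $[0,1)$ for $\mu\le0$ and $(0,1]$ for $\mu\ge1$, and half-open intervals have no compactly supported $K$-theory. Each of the other $\ell+1$ weights contributes the $K$-theory of an open interval, which is $\mathbb Z$ in odd degree.

**Example 4.10** ($G=\mathrm{SO}_3$). The alcove is again an interval, and $\Gamma=\mathbb Z/2$ reverses it. Each free orbit in $\Lambda\cap\mathfrak a$ contributes one generator. If the midpoint is a weight, its stabilizer is all of $\Gamma$. It contributes two even generators to the representation group when $\tau-\sigma$ is trivially graded, and one odd generator otherwise. The map (4.8) is then the Thom isomorphism for the sign representation of $\mathbb Z/2$.
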